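# Global linearization of the quasitriangular WZW model and of its $q\to\infty$ limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to symplectomorphism, the $q$-deformed WZW model on a compact, simple, simply connected group $K$ in the whole range $1<q\le\infty$. For smooth loops, we show that the $q\to\infty$ model is the product of $T^*K$ with $\dim K$ free bosons, and that the model with finite $q$ is isomorphic to the standard WZW model. The isomorphisms are global, and they respect the chiral decomposition and the chiral time evolution. They come from a Wiener–Hopf factorization of the $q$-current. As consequences we obtain a Ginzburg–Weinstein theorem for loop groups and a formula for the chiral Hamiltonian, which at $q=\infty$ is the logarithm of a Toeplitz determinant.

## 1 Introduction

The purpose of this paper is to find a global normal form for the quasitriangular WZW model [K04] and for its $q\to\infty$ limit. The limiting model was constructed by Klimčík in [K06]. He showed that its phase space $S_\infty$ is a symplectic groupoid, that it decomposes into two copies of a chiral phase space $M_\infty$, and that $M_\infty$ has a dual description by a unitary loop $\tilde k$. The non-degeneracy of the chiral form was derived there by assuming that finite-dimensional results persist for loop groups. The Hamiltonian was shown to exist, but no formula in the chiral variables was available, for infinite or for finite $q$ (see also [K08]).

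We carry this decomposition to the end, and we treat all finite $q$ at the same time. Working with smooth loops, as in Sec. 4.8 of [K06], we prove the following (Theorems 4–6).

1. **The limit $q\to\infty$ is a free theory.** Let $V$ be the linear phase space of $\dim K$ chiral bosons, and let $\bar V$ carry the opposite form. There are global symplectomorphisms
$$M_\infty\cong (K\times\mathfrak a_+)\times V,\qquad S_\infty\cong T^*K\times V\times\bar V .$$
2. **For finite $q$ the deformation can be undone.** The chiral and the full $q$-WZW models are globally symplectomorphic to the standard ones at the same level. The $q$-current algebra of [RS] is carried to the Kac–Moody current algebra.
3. **The Hamiltonian is explicit.** It is the Sugawara Hamiltonian of a current obtained by factorizing the $q$-current. For $q=\infty$ it equals $-\frac12\log\det \mathsf T(\tilde k)\mathsf T(\tilde k)^\dagger$, where $\mathsf T$ denotes the Toeplitz operator.

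The finite-dimensional prototype of the second statement is the theorem of Ginzburg and Weinstein [GW]. Alekseev [A] proved it by Moser's method (see also [AM]), and we use his argument for the zero modes. Boalch [B] obtained it from the Stokes data of a connection $d-(A_0/z^2+B/z)dz$. Our main tool for finite $q$ is, formally, Boalch's connection with $A_0$ the generator of loop rotations and $B$ in the affine algebra. Our computation of the symplectic form by a contour integral follows the idea of Woodhouse [Wo] and Boalch. The versions of the Ginzburg–Weinstein theorem known to us, including the recent quantum Riemann–Hilbert maps of [X], concern finite-dimensional Lie algebras or formal series.

Factorization problems with a moving spectral parameter go back to the theory of the Ernst equation [HE], where they are known to produce quadratic Poisson brackets [KS, FR]. A free field representation of the classical $q$-current algebra was given in [LS]. The closest work on the case $q=\infty$ is that of Pickrell [P]. He studied homogeneous Poisson structures on loop spaces, found Toeplitz determinants as momentum maps, and conjectured that the generic leaves are integrable in root subgroup coordinates. He factorized the momentum map but not the symplectic form. Our Darboux coordinates are different from the ones he proposed.

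The paper is organized as follows. Section 2 describes the phase spaces. In Section 3 we construct the transform, compute its effect on the symplectic form, and prove that it is a diffeomorphism. In Section 4 we correct the zero modes and deduce the results on the chiral models, the Hamiltonians and the full models.

## 2 Phase spaces

### 2.1 Loop groups

Let $K$ be a connected, simply connected, simple compact group of unitary matrices. Let $T$ be its Cartan torus and $K^{\mathbb C}=KAN$ the Iwasawa decomposition, with $\mathfrak k=\operatorname{Lie}K$ and $\mathfrak a=\operatorname{Lie}A$. We denote by $\mathfrak a_+$ the open Weyl chamber, and by $\mathfrak a^1$ the open alcove, on which all positive roots take values in $(0,1)$.

Loops are smooth functions of $\sigma$, or of $z=e^{i\sigma}$. A prime denotes the derivative along the loop, $\langle\cdot\rangle$ the mean, and $d$ the exterior derivative on the phase space. We put
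$$(X|Y)=\langle\operatorname{tr}XY\rangle,\qquad (X,Y)_D=\operatorname{Im}(X|Y),\qquad \|X\|^2=-(X|X)\quad (X\in L\mathfrak k).$$
For matrix-valued 1-forms, $(\alpha\wedge\beta)(v_1,v_2)=(\alpha(v_1)|\beta(v_2))-(\alpha(v_2)|\beta(v_1))$, and $(\alpha\wedge\beta)_D$ is the imaginary part. Symplectic means closed and weakly non-degenerate. A function $H$ generates a vector field $v$ if $\Omega(\cdot,v)=dH$.

We call a map *analytic* if it has two properties. It preserves smoothness of families with finitely many real parameters, which is equivalent to being smooth [KM]. It also preserves the class of families that are real analytic in every $C^r$ norm.

Fix a level $\ell>0$ and set $h=\ell\ln q$, $\kappa=h/\pi$. We use the following subsets of $D=LK^{\mathbb C}$.

- $G^*$ consists of the loops $b$ holomorphic in $|z|<1$ with $b(0)\in AN$.
- For $q<\infty$, $G_R$ consists of the loops holomorphic in $1<|z|<e^h$, smooth up to the boundary, and $K$-valued on $|z|=e^h$.
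- For $q=\infty$, $G_R$ consists of the loops $k$ holomorphic in $|z|>1$ with $k(\infty)\in K$. Its subgroup $G_R^0$ is defined by $k(\infty)=1$.
- $\mathcal P$ consists of the positive Hermitian loops.

The form $(\cdot,\cdot)_D$ vanishes on the Lie algebras of $G^*$, $LK$ and $G_R$. Let $\Pi_+$ be the projection on the non-negative Fourier modes, $\Pi_-=1-\Pi_+$, and $\mathsf T(l)=\Pi_+l\,\Pi_+$.

**Lemma 1** ([PS], Ch. 8). *(a) The product map $G^*\times LK\to D$ is a diffeomorphism, and so is the map $G^*\to\mathcal P$, $b\mapsto bb^\dagger$.*

*(b) Every $l\in D$ can be written as $l_-z^\lambda l_+$, where $l_\pm$ are holomorphic inside and outside the circle, $l_-(\infty)=1$, and $\lambda$ is a cocharacter. One has $\lambda=0$ exactly when $\mathsf T(l)$ is invertible. On this open set, the big cell, the factors are unique.*

The factors in (a), and those on the big cell, depend analytically on the loop. Indeed, they are obtained by inverting a Toeplitz operator on any Sobolev space.

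**Lemma 2.** *For $q<\infty$, every $l\in D$ is uniquely $l=k^{-1}b$ with $k\in G_R$ and $b\in G^*$. The factors depend analytically on $l$. The same holds if the condition $b(0)\in AN$ is replaced by $b(0)>0$.*

**Proof:** Fix $l^0=l^0_-z^\lambda l^0_+$. For $l$ near $l^0$, the loop $(l_-^0z^\lambda)^{-1}l$ is in the big cell. Hence $l=c\,l_+$, with $c$ holomorphic in $1<|z|<\infty$ and analytic in $l$. Lemma 1(a) on the circle $|z|=e^h$ gives $c^{-1}=\beta k$, with $\beta$ holomorphic in $|z|<e^h$. Then $k\in G_R$ and $l=k^{-1}\beta^{-1}l_+$. A constant in $K$ adjusts the value at $z=0$.

The quotient of two choices of $k$ is holomorphic and invertible in $|z|<e^h$ and unitary on the boundary. It is therefore constant, and the normalization makes it $1$. $\square$

### 2.2 The deformed models

The phase space is $S_q=G_RG^*$. It is all of $D$ for $q<\infty$, and the big cell for $q=\infty$. Write its points as $s=kb_r=b_ly^{-1}$, with $k\in G_R$, $b_l,b_r\in G^*$ and $y\in LK$. The form (3.6) of [K06] is
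$$\omega_q=\tfrac12(db_lb_l^{-1}\wedge dk\,k^{-1})_D-\tfrac12(b_r^{-1}db_r\wedge dy\,y^{-1})_D .$$
For finite $q$ this is the form of the twisted Heisenberg double, which is divided by $\ln q$ in [K04]. The $q$-currents are $L_r=b_rb_r^\dagger$ and $L_l=b_lb_l^\dagger=kL_rk^\dagger$.

The chiral phase spaces are $M_q=G_R\times h\mathfrak a^1$ and $M_\infty=G_R\times\mathfrak a_+$. For a point $(k,\phi)$ put
$$u=ke^\phi,\qquad b=uy\quad(b\in G^*,\ y\in LK),\qquad L=uu^\dagger=bb^\dagger .$$
The dual loop of [K06] is $\tilde k=y^{-1}$. The chiral form, (4.17) of [K06], is
$$\Omega_q=\tfrac12(d\phi\wedge k^{-1}dk)_D+\tfrac12(dy\,y^{-1}\wedge u^{-1}du)_D. \tag{2.1}$$
Its second term also equals $\frac12(db\,b^{-1}\wedge du\,u^{-1})_D$. The time evolution is $k(\sigma)\mapsto k(\sigma-\tau)e^{i\tau\phi/h}$, the last factor being absent for $q=\infty$.

For $s=k_le^\phi y_r$ we have $k=k_lk_r^{-1}$ and $y=y_r^{-1}y_l$. Substitution gives, for every $q$, the chiral decomposition ([K06], Theorem 5)
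$$\omega_q=\Omega_q(k_l,\phi)-\Omega_q(k_r,\phi). \tag{2.2}$$

Let $\Omega^c$ denote (2.1) on the space $M^c=K\times\mathfrak a_+$ of constant loops. Let $\Omega^0$ denote (2.1) on $G_R^0$, with $\phi=0$. For $(k,\phi)\in M_\infty$ write
$$u(\infty)=\beta y_0^{-1}\quad(\beta\in AN,\ y_0\in K),\qquad n=\beta^{-1}uy_0\in G_R^0 .$$

**Lemma 3.** *The map $(k,\phi)\mapsto((k(\infty),\phi),n)$ is a diffeomorphism $M_\infty\to M^c\times G_R^0$, and $\Omega_\infty=\Omega^c+\Omega^0$. Loop rotations act only on the second factor, and the right action of $T$ only on the first.*

**Proof:** Only the identity of forms needs an argument. Let $b_1=ny_1$ with $b_1\in G^*$, $y_1\in LK$. Then $b=\beta b_1$ and $y=y_0y_1$, so
$$(db\,b^{-1}\wedge du\,u^{-1})_D=\big((\beta^{-1}d\beta+db_1b_1^{-1})\wedge(\beta^{-1}d\beta+dn\,n^{-1}-n\,y_0^{-1}dy_0\,n^{-1})\big)_D .$$
Two of the six terms pair $\operatorname{Lie}G^*$ with itself and vanish. A third vanishes because $dn\,n^{-1}$ has zero mean. A fourth equals $-((n^{-1}dn+dy_1y_1^{-1})\wedge y_0^{-1}dy_0)_D=0$. The remaining two are the corresponding terms of $2\Omega^c$ and $2\Omega^0$. $\square$

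### 2.3 The undeformed models

The standard chiral WZW phase space [G] is $M_1=LK\times h\mathfrak a^1$. For a point $(g,\phi)$ put
$$\gamma=g^{-1}dg,\qquad \nu=i\phi/\pi,\qquad j=g\nu g^{-1}-\kappa g'g^{-1}. \tag{2.3}$$
Thus $j=-\kappa m'm^{-1}$, where $m=ge^{-i\phi\sigma/h}$ is the monodromic field. The symplectic form is
$$\Omega_1=\tfrac12(d\phi\wedge\gamma)_D-\tfrac\pi2(dj\wedge dg\,g^{-1})=d(\phi,\gamma)_D+\tfrac h2(\gamma'\wedge\gamma). \tag{2.4}$$
In the variable $\phi/h$, the form $\Omega_1/\ln q$ is independent of $q$ and has level $\ell$. Left multiplication by $X\in L\mathfrak k$ satisfies $\iota_X\Omega_1=\pi(X|dj)$. Hence the evolution $m(\sigma)\mapsto m(\sigma-\tau)$, which corresponds to $X=j/\kappa$, is generated by $\frac\pi{2\kappa}\|j\|^2$. On constant loops, (2.4) becomes the standard symplectic form $\Omega^c_1=d(\phi,\gamma)_D$ on $M^c$.

The full phase space is $S_1=LK\times L\mathfrak k\ni(g,j_r)$, with $j_l=gj_rg^{-1}-\kappa g'g^{-1}$ and
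$$\omega_1=-\tfrac\pi2(dj_l\wedge dg\,g^{-1})-\tfrac\pi2(dj_r\wedge g^{-1}dg).$$
The analogue of (2.2) holds with $g=g_lg_r^{-1}$.

The free chiral bosons have the phase space
$$V=\{j=\chi':\ \chi\in L\mathfrak k,\ \langle\chi\rangle=0\},\qquad \Omega_V=\tfrac\pi2(d\chi'\wedge d\chi).$$
The evolution $j(\sigma)\mapsto j(\sigma-\tau)$ is generated by $\frac\pi2\|j\|^2$. Finally we define
$$\mu=\langle j\rangle\ \text{ on }M_1,\qquad \mu=-\tfrac12\langle[\chi,j]\rangle\ \text{ on }V,\qquad \xi=-i\pi\mu\in i\mathfrak k. \tag{2.5}$$
The group $K$ acts on $M_1$ and $M^c$ by left multiplication, and on $V$ by conjugation. In all three cases $\xi$ is an equivariant moment map: contracting the undeformed form with $X\in\mathfrak k$ gives $-(X,d\xi)_D$.

## 3 The Riemann–Hilbert transform

We treat finite and infinite $q$ together, using the following notation. The variable $x$ lies on the circle and $w$ in the closed upper half-plane $\overline{\mathbb H}$.

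| | $q<\infty$ | $q=\infty$ |
|---|---|---|
| $(\mathcal M,\Omega)$ | $(G_R\times\mathfrak a,\ \Omega_q)$ | $(G_R^0,\ \Omega^0)$ |
| $(\mathcal N,\Omega_{\mathcal N})$ | $(LK\times\mathfrak a,\ \Omega_1)$ | $(V,\ \Omega_V)$ |
| $\sigma$ | $x+\kappa(w-\log w)$ | $x+w^2/2$ |
| $t$ | $\log w$ | $w$ |
| $P$ | $w\partial_w-\kappa(w-1)\partial_x$ | $\partial_w-w\partial_x$ |

Thus $P\sigma=0$, and $P-\partial_t$ is a multiple of $\partial_x$. For functions of $(x,w)$, primes and means refer to $x$. For $q=\infty$ the letter $u$ now denotes a point of $G_R^0$.

### 3.1 From the $q$-current to an ordinary current

Let $H^2$ be the Hardy space of the disc, transported to $\mathbb H$ so that $w=i$ is the centre. Its elements satisfy
$$|f(w)|\le C\|f\|_{H^2}(1+|w|)(\operatorname{Im}w)^{-1/2}. \tag{3.1}$$

**Lemma 4.** *Let $W$ be a measurable function on $\mathbb R$ with values in the positive elements of $K^{\mathbb C}$, and let $W^{\pm1}$ be bounded. There is a holomorphic $\Psi:\mathbb H\to K^{\mathbb C}$ with $\Psi^{\pm1}$ bounded and $\Psi\Psi^\dagger=W$ almost everywhere on $\mathbb R$. It is unique up to a right factor in $K$. If we require $\Psi(i)>0$, then $\Psi^{\pm1}\in H^2$ depend real analytically on $W\in L^\infty$.*

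**Proof:** For the general linear group, existence and uniqueness are the theorem of Wiener and Masani [WM]. Take $\Psi(i)>0$. The group $K^{\mathbb C}$ is the stabilizer of a vector $v$ in a tensor representation $\rho$. On the boundary, $\rho(\Psi)^{-1}v=\rho(\Psi)^\dagger v$. One side extends holomorphically and the other antiholomorphically, so both are constant. At $w=i$ we get $\rho(\Psi(i))^2v=v$. By positivity $\rho(\Psi(i))v=v$, and hence $\rho(\Psi)v=v$ everywhere.

The function $X=\Psi(i)^{-1}\Psi^{-1}$ solves $\Pi_+(XW)=1$. This equation is given by an invertible positive operator on $H^2$, which is linear in $W$. Analyticity follows from $\Psi^{-1}=X(i)^{-1/2}X$ and $\Psi=W(\Psi^{-1})^\dagger$. $\square$

We shall often use the *reflection principle*. Suppose that $\Psi_1,\Psi_2$ are bounded with bounded inverses near a real interval, and that both factorize $W$ there. Then $Y=\Psi_1^{-1}\Psi_2$ continues holomorphically across the interval by $Y(\bar w)=(Y(w)^\dagger)^{-1}$.

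Let $L$ be any element of $\mathcal P$ if $q<\infty$, and let $L=uu^\dagger$ with $u\in G_R^0$ if $q=\infty$. For real $w$ put $W(x,w)=L(\sigma)$, except that $W=1$ when $q<\infty$ and $w<0$.

From now until the end of Sec. 3.3 we normalize the factor in $L=bb^\dagger$ by
$$b|_{z=0}=e^\xi,\qquad \xi\in i\mathfrak k,$$
and we set $\mu=i\xi/\pi$. Theorem 1 will show that this agrees with (2.5). For $|w|\geq2$ define $\Psi^\infty=c\,e^\xi w^\mu$, where
$$c=\begin{cases} b(\sigma)e^{-\xi},&0\le\arg w<\pi/4,\\ u(\sigma),&3\pi/4<\arg w\le\pi\ \text{ and }\ q=\infty,\\ 1&\text{otherwise.}\end{cases}$$
The sign of $\operatorname{Im}\sigma$ in the two outer sectors makes this well defined. The functions $(\Psi^\infty)^{\pm1}$ are bounded. They factorize $W$ on both half-axes, because $e^\xi w^\mu=|w|^\mu$ for $w<0$. Their jumps across the rays decay exponentially, with all derivatives.

**Theorem 1.** *For each $x$, there is a unique factor $\Psi(x,\cdot)$ of $W(x,\cdot)$, as in Lemma 4, such that $Y=(\Psi^\infty)^{-1}\Psi\to1$ as $w\to\infty$. It has the following properties.*

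*(a) There is an expansion $Y\sim1+Y_1/w+Y_2/w^2+\cdots$, uniform in $\arg w$. It may be differentiated in $w$, $x$ and the parameters of $L$.*

*(b) There is a loop $j\in L\mathfrak k$, depending analytically on $L$, such that*
$$P\Psi=\Psi j(x). \tag{3.2}$$
*We have $j\in V$ if $q=\infty$. In both cases $\mu$ is given by (2.5).*

*(c) $\Psi$ is jointly smooth in $x$, $w$ and the parameters up to the real axis, except at $w=0$ when $q<\infty$.*

**Proof:** Start with the normalization $\Psi(x,i)>0$. Since $W\in L^\infty$ depends smoothly on $x$ and on the parameters, so do $\Psi^{\pm1}\in H^2$. The dependence on analytic parameters is analytic.

*Behaviour at infinity.* Extend $Y$ to $|w|>2$ by reflection, and by zero to $|w|<2$. It is bounded, and holomorphic off a contour $\Gamma$ consisting of the circle $|w|=2$ and four rays. If $[Y]$ denotes its jump, Cauchy's formula gives
$$Y(w)=Y_\infty+\frac1{2\pi i}\int_\Gamma\frac{[Y](w_1)}{w_1-w}\,dw_1 ,$$
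with $Y_\infty$ independent of $w$. By (3.1), the derivatives of $[Y]$ in $x$ and in the parameters are $O(|\operatorname{Im}w|^{-1/2})$ on the circle and exponentially small on the rays. Putting $w=0$ shows that $Y_\infty(x)\in K$ is smooth and depends analytically on $L$. We replace $\Psi$ by $\Psi Y_\infty^{-1}$. Expanding the Cauchy kernel proves (a). The expansion is uniform near the rays, because the rays may be turned slightly.

*The equation.* Fix $x$ and put $Q=\Psi^{-1}P\Psi$. Let $w_1$ be real, and non-zero if $q<\infty$. Near $w_1$, the weight $W$ agrees with a smooth positive function on $\mathbb R\cup\{\infty\}$, which has a smooth factor by Lemma 1. By reflection, $\Psi(x,\cdot)$ is smooth up to the boundary near $w_1$. Also $\partial_x\Psi\in H^2$. Since $PW=0$, the square-integrable boundary values of $Q$ satisfy $Q+Q^\dagger=0$. Thus $Q$ continues holomorphically across $w_1$ by $Q(\bar w)=-Q(w)^\dagger$.

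For $q<\infty$ we must also consider $w=0$. Cauchy's estimate and (3.1) give
$$|Q|\le C|w|/|\operatorname{Im}w|+C|\operatorname{Im}w|^{-1/2}\qquad(|w|\le 1).$$
On $|w|=r$ we have $|w^2-r^2|=2r|\operatorname{Im}w|$, so $(w^2-r^2)Q=O(r^{3/2})$ there. The Laurent coefficients of $Q$ therefore satisfy $Q_{-p-2}-r^2Q_{-p}=O(r^{p+3/2})$. Letting $r\to0$ gives $Q_{-p}=0$ for $p\ge1$.

So $Q$ is entire, and by (a) it is bounded. Hence $Q=j(x)\in\mathfrak k$. Evaluating at $w=i$ shows that $j$ depends analytically on $L$.

Now insert (a) into (3.2). For $q<\infty$ we get $j=\mu-\kappa Y_1'$, so $\mu=\langle j\rangle$. For $q=\infty$ we get $j=-Y_1'$ and $Y_2'=\mu-Y_1j$. Thus $j\in V$ and $\mu=-\langle\chi j\rangle=-\frac12\langle[\chi,j]\rangle$.

Finally, (3.2) expresses $w$-derivatives through $x$-derivatives. All derivatives of $\Psi$ are therefore locally square integrable up to the boundary, which proves (c). $\square$

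For $q=\infty$ we define $\mathcal R:\mathcal M\to\mathcal N$ by $\mathcal R(u)=j$.

Let $q<\infty$ and $L=uu^\dagger$ with $u=ke^\phi$. For $|w|<1$ we have $-h\le\operatorname{Im}\sigma\le0$, and $u(\sigma)w^\nu$ factorizes $W$ on both sides of $w=0$. By reflection and boundedness,
$$\Psi=u(\sigma)\,w^\nu Z(x,w),\qquad Z\text{ holomorphic in }|w|<1. \tag{3.3}$$
Put $g=Z(\cdot,0)^{-1}\in LK$ and $\mathcal R(k,\phi)=(g,\phi)$. Equation (3.2) at $w=0$ says that $j$ is given by (2.3). Cauchy's formula on $|w|=1/2$ shows that $\mathcal R$ is analytic.

By uniqueness, $\mathcal R$ commutes with loop rotations. For finite $q$ it also commutes with the right action of $T$.

### 3.2 The scattering map

Take a point of $\mathcal N$. Consider the equation $PU=Uj$ for real $w$, with $w>0$ if $q<\infty$. It is an ordinary differential equation along each curve $\sigma=\mathrm{const}$. At the two ends it has the following $K$-valued approximate solutions $U^0$, with error $j-(U^0)^{-1}PU^0$.

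| case | $U^0$ | error |
|---|---|---|
| $q<\infty$, $w\to+\infty$ | $w^\mu\exp(-\chi/(\kappa w))$, where $\chi'=j-\mu$ | $O(w^{-1})$ |
| $q<\infty$, $w\to0$ | $w^\nu g^{-1}$ | $O(w)$ |
| $q=\infty$, $w\to\pm\infty$ | $\lvert w\rvert^\mu\exp(-\chi/w+\chi_2/w^2)$, where $\chi_2'=\mu+\frac12[\chi,j]$ | $O(w^{-2})$ |

The primitives are periodic because of (2.5), and we take them with zero mean. Each error is integrable with respect to $dt$. Solving a Volterra equation along $\sigma=\mathrm{const}$ gives unique $K$-valued solutions $U_+$ and $U_-$ with $U_\pm(U^0)^{-1}\to1$ at the right and left end respectively.

Derivatives in the parameters cost only powers of $\log|w|$. A small complex shift of the parameters costs only a small power of $|w|^{\pm1}$. Hence the loop
$$y(\sigma)=U_-U_+^{-1}\in LK$$
depends analytically on the point of $\mathcal N$. It is a regularized path-ordered exponential of $j$.

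For $q<\infty$, write $e^\phi y=k^{-1}b$ with $b(0)>0$ (Lemma 2), and put $\mathcal F(g,\phi)=(k,\phi)$. For $q=\infty$, on the open set where $y$ is in the big cell, write $y=u^{-1}b$ with $u\in G_R^0$, and put $\mathcal F(j)=u$. The map $\mathcal F$ is analytic. By the *origin* of $\mathcal N$ we mean $(g,\phi)=(1,0)$ or $j=0$.

**Lemma 5.** *We have $\mathcal F\circ\mathcal R=\mathrm{id}$. The differential of $\mathcal F$ at the origin is injective.*

**Proof:** By Theorem 1 and (3.3), the functions $b(\sigma)^{-1}\Psi$ and $u(\sigma)^{-1}\Psi$ solve $PU=Uj$ with the asymptotics of $U_+$ and $U_-$. Thus, for real $\sigma$ and $w$,
$$\Psi=b(\sigma)U_+=u(\sigma)U_-,\qquad y=u^{-1}b. \tag{3.4}$$
The first claim follows from the uniqueness of the factorizations.

At the origin the linearized equation is $P\,\delta U=\delta j$. For $q=\infty$ it gives $\delta y(\sigma)=\int\delta j(\sigma-w^2/2)\,dw$. The $p$-th Fourier mode, $p\ne0$, is multiplied by a Fresnel integral of modulus $\sqrt{2\pi/|p|}$. Moreover $\delta u=-\Pi_-\delta y$ determines $\delta y$, which is anti-Hermitian with zero mean.

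For $q<\infty$, the map $\mathcal F$ retains $\phi$, and $(k,\phi)$ determines $y$ smoothly. So we may take $\delta\phi=0$. Then $\delta j=-\kappa\,\delta g'$, and $\delta U_-+\delta g\to0$ as $w\to0$. Integration shows that the $p$-th mode of $\delta y$ is that of $\delta g$ multiplied by
$$-\Gamma(1+ip\kappa)\,(ip\kappa)^{-ip\kappa},$$
to be read as $-1$ for $p=0$. None of these multipliers vanishes. $\square$

### 3.3 The symplectic form

For $\xi\in i\mathfrak k$, define $v(\xi)\in K$ by $\beta(\xi):=e^\xi v\in AN$. Introduce on $i\mathfrak k$ the 2-forms
$$\varpi_0=\int_0^1(d\xi\wedge e^{-s\xi}de^{s\xi})_D\,ds,\qquad \varpi=\tfrac12\varpi_0+\tfrac12(dv\,v^{-1}\wedge e^{-\xi}de^\xi)_D .$$

**Theorem 2.** *We have $\Omega=\mathcal R^*(\Omega_{\mathcal N}+\xi^*\varpi)$.*

**Proof:** Let $y$ be as in (3.4) and put $\Theta=(dy\,y^{-1}\wedge u^{-1}du)_D$. The loop entering (2.1) is $yv$. Since $y^{-1}u^{-1}du\,y=b^{-1}db-y^{-1}dy$, we get
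$$2\Omega=(d\phi\wedge k^{-1}dk)_D+\Theta+(dv\,v^{-1}\wedge e^{-\xi}de^\xi)_D .$$
It is therefore enough to prove
$$(d\phi\wedge k^{-1}dk)_D+\Theta=2\Omega_{\mathcal N}+\varpi_0, \tag{3.5}$$
where the first term is absent for $q=\infty$.

Put $\eta=\Psi^{-1}d\Psi$ and $f(w)=(dj\wedge\eta)$. Evaluated on two tangent vectors, $f$ is holomorphic in $w$. We integrate $f\,dt$ around $\{w\in\mathbb H:\ r<|w|<R\}$, with $r=0$ if $q=\infty$, and take imaginary parts.

Suppose that $\Psi=C(\sigma)U$ on some region. Then $P(dU\,U^{-1})=U\,dj\,U^{-1}$, and hence
$$f=(dj\wedge U^{-1}dU)+\partial_t(dU\,U^{-1}\wedge C^{-1}dC). \tag{3.6}$$
The first term is real when $U$ is unitary.

*The real axis.* Define
$$E_+=(dU_+U_+^{-1}\wedge b^{-1}db)_D,\qquad E_-=(dU_-U_-^{-1}\wedge u^{-1}du)_D .$$
From $U_-=yU_+$ and $b=uy$ we get $E_-=E_++\Theta$. By (3.6), the real axis contributes
$$\Theta+E_+(R)-E_-(w_-),$$
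where $w_-=r$ for $q<\infty$ and $w_-=-R$ for $q=\infty$. For finite $q$ the negative axis contributes nothing, since $\Psi$ is unitary there. For $q=\infty$ we have $E_-(-R)\to0$, because $U_-=|w|^\mu Y$ and $\langle u^{-1}du\rangle=0$.

*The large arc.* Let $\eta_0=(e^\xi w^\mu)^{-1}d(e^\xi w^\mu)$, which is independent of $x$. In the outer sectors, $c^{-1}dc=O(e^{-|\operatorname{Im}\sigma|})$. Theorem 1(a) therefore gives, on $|w|=R$,
$$\eta=O(\log R),\qquad \int|\eta-\eta_0|\,d\arg w=O(R^{-1}\log R).$$
For $q<\infty$ we have $\langle dj\rangle=d\mu$, so the integral over the arc is $I(R)+o(1)$, where
$$I(R)=\int_{\rm arc}(d\mu\wedge\eta_0)\,d\log w .$$

For $q=\infty$ we use $f=-(d\chi\wedge\eta')$ and $P\eta+[j,\eta]=dj$. They give
$$wf=(d\chi\wedge dj)-([d\chi,j]\wedge\eta)-\partial_w(d\chi\wedge\eta).$$
The last term contributes $o(1)$ after an integration by parts. Since $\langle[d\chi,j]\rangle=-d\mu$, the integral over the arc is $I(R)-2i\Omega_V+o(1)$.

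To evaluate $I(R)$, apply Cauchy's theorem to $(d\mu\wedge\eta_0)\,d\tau$, where $\tau=\log w$, on the rectangle with vertices $0$, $\log R$, $\log R+i\pi$, $i\pi$. The upper edge is real. By (3.6) with $C=e^\xi$ and $U=e^{\mu\tau}$, the imaginary part of the lower edge is
$$(d(R^\mu)R^{-\mu}\wedge e^{-\xi}de^\xi)_D=E_+(R)+o(1).$$
On the segment from $0$ to $i\pi$, put $\tau=i\pi(1-s)$. Then $e^\xi w^\mu=e^{s\xi}$, and the imaginary part of the integral is $-\varpi_0$. Consequently
$$E_+(R)+\operatorname{Im}I(R)\to-\varpi_0 .$$
Adding the contributions proves (3.5) for $q=\infty$.

*The small arc, for $q<\infty$.* Use (3.6) with $C=u$ and $U=w^\nu Z$, integrating from $w=-r$ to $w=r$. We have
$$U^{-1}dU=\log w\; g\,d\nu\,g^{-1}-dg\,g^{-1}+O(r\log r).$$
The identity $g^{-1}dj\,g=d\nu+[\gamma,\nu]-\kappa\gamma'$ implies $(dj\wedge g\,d\nu\,g^{-1})=0$. The first term of (3.6) therefore contributes $\pi(dj\wedge dg\,g^{-1})+o(1)$.

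The second term gives $E_-(r)$ at $w=r$. At $w=-r$ we have $U=e^{-\phi}r^\nu Z$, and both $r^\nu Z$ and $k(\sigma)$ are unitary. So the imaginary part of the endpoint value tends to $(d\phi\wedge\gamma)_D-(d\phi\wedge k^{-1}dk)_D$. Here the mean of $k^{-1}dk$ is the same on both boundary circles of the annulus. By (2.4), the small arc contributes
$$E_-(r)+(d\phi\wedge k^{-1}dk)_D-2\Omega_1+o(1).$$
Adding all contributions proves (3.5). $\square$

### 3.4 Invertibility

For $q=\infty$ we have to know that $y$ never leaves the big cell. This will follow from a Plancherel identity. The variation of the determinant used in its proof goes back to Widom [Wi].

**Lemma 6.** *Let $q=\infty$, $u\in G_R^0$, $y=u^{-1}b$ and $j=\mathcal R(u)$. Then*
$$\det\mathsf T(y)\mathsf T(y)^\dagger=e^{-\pi\|j\|^2}. \tag{3.7}$$

**Proof:** The operator $\mathsf T(y)\mathsf T(y)^\dagger=1-\Pi_+y\Pi_-y^{-1}\Pi_+$ has a determinant $\Delta$. It is unchanged when $y$ is multiplied by a constant in $K$. Since $\mathsf T(y^{-1}dy)$ is anti-Hermitian,
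$$d\log\Delta=2\operatorname{Re}\operatorname{Tr}\big(\mathsf T(y)^{-1}\mathsf T(dy)-\mathsf T(y^{-1}dy)\big).$$
Put $X=du\,u^{-1}$. Using $\mathsf T(y)^{-1}=\mathsf T(b^{-1})\mathsf T(u)$, the operator under the trace becomes $\Pi_+b^{-1}\Pi_-Xb\,\Pi_+$. Its trace is
$$\sum_{p>0}p\operatorname{tr}\big((b^{-1})_p(Xb)_{-p}\big)=i(b'b^{-1}|X).$$
Hence $d\log\Delta=-2(b'b^{-1},X)_D$.

Let $\partial$ be the vector field $u\mapsto u'$. Then
$$2\iota_\partial\Omega^0=(b'b^{-1},X)_D-(db\,b^{-1},u'u^{-1})_D .$$
The number $(y'y^{-1}|dy\,y^{-1})$ is real. Conjugating by $u$, and using $(b'b^{-1}|db\,b^{-1})=(u'u^{-1}|X)=0$, we get $(b'b^{-1},X)_D+(db\,b^{-1},u'u^{-1})_D=0$. Thus $\iota_\partial\Omega^0=-\frac12d\log\Delta$.

On the other hand, $\mathcal R$ commutes with rotations and $\xi$ is invariant under them. Theorem 2 gives $\iota_\partial\Omega^0=\frac\pi2d\|j\|^2$. Finally, $G_R^0$ is connected, and (3.7) holds at $u=1$. $\square$

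**Theorem 3.** *For $1<q\le\infty$, the map $\mathcal R:\mathcal M\to\mathcal N$ is a diffeomorphism with inverse $\mathcal F$.*

**Proof:** Join the origin to a given point of $\mathcal N$ by an analytic path $\zeta(s)$. For $q=\infty$ take $\zeta(s)=sj$. For $q<\infty$ take $\zeta(s)=(e^{sX_1}\cdots e^{sX_p},s\phi)$ with $X_i\in L\mathfrak k$, which is possible because $LK$ is connected. Let $J\ni0$ be the maximal open interval on which $\mathcal F(\zeta(s))$ is defined.

The path $\hat\zeta=\mathcal R\mathcal F(\zeta)$ is analytic on $J$ and starts at the origin. By Lemma 5, $\mathcal F(\hat\zeta)=\mathcal F(\zeta)$. Suppose that $\hat\zeta\ne\zeta$. Then, in a chart, $\hat\zeta(s)-\zeta(s)=s^rv+O(s^{r+1})$ for some $r\geq 1$ and $v\ne0$. It follows that $d\mathcal F(v)=0$ at the origin, contradicting Lemma 5. So $\hat\zeta=\zeta$ on $J$.

For $q<\infty$ we have $J=\mathbb R$. For $q=\infty$, Lemma 6 now gives
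$$\det\mathsf T(y_s)\mathsf T(y_s)^\dagger=e^{-\pi s^2\|j\|^2}\qquad(s\in J).$$
The left side is continuous on $\mathbb R$. At a finite endpoint of $J$, the operator $\mathsf T(y_s)$ would therefore be surjective. Its index is zero, since $\det y_s=1$, so it would be invertible. This contradicts the maximality of $J$.

Thus $J=\mathbb R$ in both cases, and $\mathcal R\circ\mathcal F=\mathrm{id}$. $\square$

## 4 Linearization of the $q$-WZW model

### 4.1 Zero modes

It remains to remove the term $\xi^*\varpi$ from Theorem 2. The next lemma is Alekseev's argument [A], in the form given in [AM]. We include the proof to show that the dimension of the manifold plays no role.

**Lemma 7.** *There is a smooth map $\psi:i\mathfrak k\to K$ with the following property. Let a $K$-manifold carry a closed 2-form $\omega$ and an equivariant map $\xi$ with $\iota_X\omega=-(X,d\xi)_D$. Then $\Phi(\zeta)=\psi(\xi(\zeta))\cdot\zeta$ is a diffeomorphism, and $\Phi^*(\omega+\xi^*\varpi)=\omega$.*

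**Proof:** For $q<\infty$ and constant $k$ we have $\Psi=e^\xi w^\mu$, $g=k$ and $\xi=k\phi k^{-1}$. Theorem 2 then reads
$$\Omega^c=\Omega_1^c+\xi^*\varpi. \tag{4.1}$$
The form $\Omega^c$ is a pull-back from the finite-dimensional Heisenberg double. It is closed and satisfies $\iota_X\Omega^c=-(X,d\beta\,\beta^{-1})_D$ ([K06], Theorems 2 and 3). The map $\xi$ is a submersion of $M^c$ onto a dense set. Hence $\varpi$ is closed, and on $i\mathfrak k$ we have
$$-(X,d\xi)_D+\iota_X\varpi=-(X,d\beta\,\beta^{-1})_D .$$

Let $\varpi_s$ be $s^{-1}$ times the pull-back of $\varpi$ under $\xi\mapsto s\xi$. This family is smooth on $[0,1]$, equals $\varpi$ at $s=1$, and vanishes at $s=0$. For $s>0$,
$$-(X,d\xi)_D+\iota_X\varpi_s=-s^{-1}\big(X,d\beta(s\xi)\,\beta(s\xi)^{-1}\big)_D .$$
The map $\beta:i\mathfrak k\to AN$ is a diffeomorphism, and $(\cdot,\cdot)_D$ pairs $\mathfrak k$ with $\operatorname{Lie}(AN)$ non-degenerately. So, as a function of $X$, the left side is an isomorphism $\mathfrak k\to T^*_\xi(i\mathfrak k)$. This is also true for $s=0$.

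Choose smooth 1-forms $\alpha_s$ with $d\alpha_s=\partial_s\varpi_s$. Let $X_s(\xi)$ be the element of $\mathfrak k$ mapped to $-\alpha_s$. The equation
$$\partial_s\psi_s\,\psi_s^{-1}=X_s(\psi_s\xi\psi_s^{-1}),\qquad\psi_0=1,$$
has a global solution because $K$ is compact. The maps $\Phi_s(\zeta)=\psi_s(\xi(\zeta))\cdot\zeta$ form the flow of the vector field $X_s(\xi(\zeta))\cdot\zeta$. Solving the equation backwards gives their inverses, which have the same form. The contraction of this vector field with $\omega+\xi^*\varpi_s$ is $-\xi^*\alpha_s$. Hence $\Phi_s^*(\omega+\xi^*\varpi_s)$ is independent of $s$, and we take $\psi=\psi_1$. $\square$

### 4.2 The chiral models

**Theorem 4.** *(a) For $1<q<\infty$, the map $\Phi^{-1}\circ\mathcal R$ is a symplectomorphism $(M_q,\Omega_q)\to(M_1,\Omega_1)$.*

*(b) There is a symplectomorphism*
$$(M_\infty,\Omega_\infty)\to(K\times\mathfrak a_+,\Omega_1^c)\times(V,\Omega_V).$$

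*Both maps preserve $\phi$ and commute with loop rotations and with the right action of $T$. They therefore intertwine the time evolutions. In particular, $\Omega_q$ is non-degenerate for all $1<q\le\infty$.*

**Proof:** Part (a) follows from Theorems 2 and 3 and Lemma 7. For (b), split $M_\infty$ by Lemma 3. Apply $\Phi^{-1}$ to $M^c$, using (4.1), and apply $\Phi^{-1}\circ\mathcal R$ to $G_R^0$. Rotations and the right action of $T$ commute with $K$ and preserve $\xi$, so they commute with $\Phi$. $\square$

**Remark.** The two normal forms are different. The space $M_\infty$ is homotopy equivalent to $K$, so $\pi_2(M_\infty)=0$. For finite $q$, however, $\pi_2(M_q)=\pi_2(LK)=\mathbb Z$. At fixed level, the chiral models with $1\le q\le\infty$ thus fall into exactly two isomorphism classes.

### 4.3 The Hamiltonians

**Theorem 5.** *Let $L=ke^{2\phi}k^\dagger$ be the $q$-current of a point of $M_q$. For each $x$, let $\Psi(x,\cdot)$ be any factor, as in Lemma 4, of the weight $W$ built from $L$. The chiral time evolution is generated by*
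$$H_q=\frac{\pi^2}{2h}\,\Big\|\Psi^{-1}\partial_w\Psi\big|_{w=1}\Big\|^2\qquad(q<\infty),$$
$$H_\infty=\frac\pi2\,\Big\|\Psi^{-1}\partial_w\Psi\big|_{w=0}\Big\|^2=-\frac12\log\det\mathsf T(\tilde k)\mathsf T(\tilde k)^\dagger .$$

**Proof:** The map $\Phi$ preserves $\|j\|$. By Theorem 4 and Sec. 2.3, the Hamiltonians are therefore $\frac\pi{2\kappa}\|j\|^2$ and $\frac\pi2\|j\|^2$, with $j$ given by Theorem 1. For $q=\infty$ that theorem is applied to $nn^\dagger=\beta^{-1}L(\beta^\dagger)^{-1}$, which only multiplies $\Psi$ on the left by a constant.

At $w=1$, respectively $w=0$, we have $P=\partial_w$. So $j=\Psi^{-1}\partial_w\Psi$ there. A different choice of $\Psi(x,\cdot)$ conjugates this matrix by an element of $K$, which does not change its norm. The determinant formula is Lemma 6, because $\tilde k=(y_0y_1)^{-1}$ with $y_0$ constant. $\square$

### 4.4 The full models and the current algebras

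The chiral spaces parametrize only the part of $S_q$ where $\phi$ lies off the walls. The next theorem has no such restriction.

**Theorem 6.** *(a) For $1<q<\infty$ there are a symplectomorphism $(S_q,\omega_q)\to(S_1,\omega_1)$ and a diffeomorphism $\mathcal J:\mathcal P\to L\mathfrak k$ such that $j_l=\mathcal J(L_l)$ and $j_r=\mathcal J(L_r)$.*

*(b) There is a symplectomorphism $(S_\infty,\omega_\infty)\to T^*K\times V\times\bar V$.*

*In both cases the map is induced, on the two chiral factors, by the map of Theorem 4.*

**Proof:** We prove (a) in four steps.

*Step 1: the map $L\mapsto j$ of Theorem 1 is bijective.* Every $j\in L\mathfrak k$ has the form (2.3) for some $\phi\in\mathfrak a$. By Theorem 3 it comes from some $L=ke^{2\phi}k^\dagger$.

Suppose that $\Psi_1$ and $\Psi_2$ give the same $j$. Then $C=\Psi_1\Psi_2^{-1}$ satisfies $PC=0$. The function $\kappa(w-\log w)$ maps $\mathbb H$ conformally onto the half-plane $\operatorname{Im}>-h$ with the slit $[\kappa,\infty)$ removed. The horizontal sections of this domain are connected. So $C$ is a periodic holomorphic function of $\sigma$ alone, defined for $\operatorname{Im}\sigma>-h$. It is bounded with bounded inverse and unitary on the boundary, hence constant.

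The two factors have the same $\mu=\langle j\rangle$, so $C\to1$ as $w\to i\infty$. Thus $C=1$, and $L_1=L_2$. In particular, every $L\in\mathcal P$ has the form $ke^{2\phi}k^\dagger$.

*Step 2: a smooth bijection $\hat{\mathcal R}:S_q\to S_1$.* A point of $S_q$ is a pair $(k,L_r)\in G_R\times\mathcal P$. By reflection, $(k(\sigma)\Psi_r)^{-1}\Psi_l$ is holomorphic in $|w|<1$. Let $g^{-1}$ be its value at $w=0$, and put $\hat{\mathcal R}(k,L_r)=(g,j_r)$. This map is smooth by Theorem 1(c) and Cauchy's formula.

Write $L_r=k_re^{2\phi}k_r^\dagger$ and $k_l=kk_r$. Then (3.3) gives $g=g_lg_r^{-1}$, where $(g_l,\phi)=\mathcal R(k_l,\phi)$ and $(g_r,\phi)=\mathcal R(k_r,\phi)$. So $\hat{\mathcal R}$ is induced by $\mathcal R$ on the chiral factors. It is bijective by Step 1 and Theorem 3.

*Step 3: the inverse is smooth.* Let $(g,j_r)$ vary smoothly. Solve $\kappa m_r'=-j_rm_r$ with $m_r(0)=1$, and put $m_l=gm_r$. Both maps satisfy $m(\sigma+2\pi)=m(\sigma)M$ with the same $M\in K$.

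By the slice theorem we can write, locally, $M=c\,e^{2\pi X_0}e^{2\pi X}c^{-1}$. Here $X_0\in\mathfrak k$ is fixed, $X\in\mathfrak k$ commutes with $e^{2\pi X_0}$, and $X$ and $c\in K$ vary smoothly. The entire function $B(\sigma)=e^{\sigma X_0}e^{\sigma X}c^{-1}$ is unitary for real $\sigma$ and satisfies $B(\sigma+2\pi)=B(\sigma)M$.

For $m=m_l$ or $m_r$, repeat Sec. 3.2 with $U^0=m(x)^{-1}$ at $w=0$. The error is $wj$, and derivatives in the parameters again cost only powers of $\log w$. We obtain a smoothly varying $\hat y$ with $\hat y(\sigma+2\pi)=M^{-1}\hat y(\sigma)$. By Lemma 2, write
$$B(\sigma+ih)\hat y(\sigma)=\hat k^{-1}b,\quad b(0)>0,\qquad\text{and put}\qquad \hat u=\hat k(\sigma)B(\sigma+ih).$$
Then $\hat u$ varies smoothly.

At any given point we can write $m_r=g_re^{-i\phi\sigma/h}c_0$ and $m_l=g_le^{-i\phi\sigma/h}c_0$, with $c_0\in K$. Then $\hat y_r=c_0^{-1}e^{i\phi\sigma/h}y_r$. The uniqueness in Lemma 2 gives $\hat u_r=k_re^\phi e^{-i\phi\sigma/h}c_0$, and similarly for $\hat u_l$. Hence $k=\hat u_l\hat u_r^{-1}$ and $L_r=\hat u_r\hat u_r^\dagger$ vary smoothly. This also shows that $L\mapsto j$ is a diffeomorphism.

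*Step 4: the forms.* On the dense open set where $M$ is regular, the chiral variables can be chosen locally smoothly. There (2.2) and Theorem 2 give
$$\omega_q=\hat{\mathcal R}^*(\omega_1+\xi_l^*\varpi-\xi_r^*\varpi).$$
By continuity this holds everywhere. The diffeomorphism
$$\hat\Phi(g,j_r)=\big(\psi(\xi_l)\,g\,\psi(\xi_r)^{-1},\ \psi(\xi_r)\,j_r\,\psi(\xi_r)^{-1}\big)$$
is induced by $\Phi$ on both chiral factors. By Lemma 7 and the same density argument, it pulls $\omega_1+\xi_l^*\varpi-\xi_r^*\varpi$ back to $\omega_1$. So $\hat\Phi^{-1}\circ\hat{\mathcal R}$ is the required symplectomorphism. The map $\mathcal J$ is $L\mapsto j$, followed by the inverse of $j\mapsto\psi(\xi)j\psi(\xi)^{-1}$.

We turn to (b). For $n\in G_R^0$, let $y(n)\in LK$ be defined by $n\,y(n)\in G^*$. Consider
$$K^{\mathbb C}\times G_R^0\times G_R^0\to S_\infty,\qquad(\beta c,n_l,n_r)\mapsto\beta\,n_l\,c\,y(n_r),$$
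where $\beta\in AN$ and $c\in K$. This map is a diffeomorphism. Indeed, Lemma 1(a) for the exterior of the circle recovers $\beta n_l$ and the unitary loop $c\,y(n_r)$. This loop lies in the big cell exactly when the whole product does, and Lemma 1(b) then recovers $cn_r^{-1}$.

Let $\omega^c$ be the form of the finite-dimensional Heisenberg double $K^{\mathbb C}$. By (2.2) and Lemma 3, the pull-back of $\omega_\infty$ is
$$\omega^c+\Omega^0(n_l)-\Omega^0(n_r)$$
on the dense set where $\beta c\in Ke^{\mathfrak a_+}K$, and hence everywhere. Part (a), restricted to constant loops, identifies $(K^{\mathbb C},\omega^c)$ with $T^*K$. The map $\Phi^{-1}\circ\mathcal R$ identifies $(G_R^0,\Omega^0)$ with $V$. $\square$

The $q$-current algebra is the Poisson structure induced on $\mathcal P$ by $L_l$. For $q=\infty$ we have $L_l=\beta n_ln_l^\dagger\beta^\dagger$, and $(\beta,n_l)\mapsto L_l$ is a diffeomorphism onto $\mathcal P$ by Lemma 1(a). Theorem 6 therefore gives the following version of the Ginzburg–Weinstein theorem.

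**Corollary.** *For finite $q$, the diffeomorphism $\mathcal J$ carries the $q$-current algebra to the Kac–Moody current algebra. The $\infty$-current algebra is carried, by a diffeomorphism $\mathcal P\to\mathfrak k^*\times V$, to the product of the Lie–Poisson structure of $\mathfrak k^*$ and the constant Poisson structure of $V$.*

## 5 Conclusions and outlook

For smooth loops, the quasitriangular WZW model has only two normal forms. It is the standard WZW model for every finite $q$, and it is a free theory for $q=\infty$. In both cases the change of variables is one Wiener–Hopf factorization, followed by a finite-dimensional correction.

The change of variables is non-local. It does not intertwine the loop group actions, which are Poisson–Lie on one side and symplectic on the other. The deformation therefore survives in the way the symmetry acts. We have also made no claim that the transform preserves polynomial loops, although the formulae of Theorem 5 apply to them.

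Two questions remain open. The first is to find normal forms on the lower Birkhoff strata of the $q\to\infty$ Poisson structure, which lie outside $S_\infty$. The second is quantization. Theorem 4 suggests a Fock space for the chiral $q\to\infty$ model, and one would like to realize the exchange relations of [K06] on it by a quantum version of the path-ordered exponential of Sec. 3.2.
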